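\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\st{\operatorname{st}}

\title{On the qsf and tame combability conditions for finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of a paper of Funar and Otera asserts that weak geometric simple connectivity (wgsc), the qsf property and tame 1-combability define the same class of finitely presented groups. We show that this assertion is false. We first give short proofs, free of manifold theory, of the part which is correct: wgsc and qsf are equivalent for groups, and both follow from tame 1-combability. We then construct a group with a finite 2-dimensional classifying space which is wgsc and qsf but not tame 1-combable. It is an amalgam of a Bestvina--Brady group with finitely many copies of $F_2\times F_2$.

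\vspace{0.1cm}\noindent{\bf Keywords:} Weak geometric simple connectivity, quasi-simple filtration, tame combing, Tucker property, Bestvina--Brady group.

\vspace{0.1cm}\noindent{\bf MSC Subject:} 20F65, 20F36, 57M07.
\end{abstract}

\maketitle

\section{Introduction}

Starting from work of Casson and Po\'enaru on coverings of 3-manifolds, Brick and Mihalik \cite{BM} introduced the {\em qsf} property. It asks that each compact part of a space be faithfully reproduced inside a finite simply connected complex mapping to that space. The {\em wgsc} property of \cite{FG} asks for an actual simply connected sub-polyhedron. A third condition, {\em tame 1-combability}, is due to Mihalik and Tschantz \cite{MT}. Each condition is transferred to finitely presented groups by means of universal coverings of finite complexes.

\vspace{0.2cm}\noindent
According to Funar and Otera \cite[Theorem 1.1]{FO}, the three conditions are {\em almost-equivalent}: a finitely presented group satisfying one of them satisfies all of them. Their argument uses handle decompositions of open manifolds of high dimension. Our aim was to simplify it. {\em No proof of the full statement is possible, because one of its implications is false.} We prove the other implications directly, and give a counterexample to this one.

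\begin{theorem}\label{true}
Let $G$ be a finitely presented group.
\begin{enumerate}
\item $G$ is wgsc if and only if it is qsf.
\item If $G$ is tame 1-combable then it is qsf.
\end{enumerate}
\end{theorem}

\noindent
Part (1) is due to Funar and Otera, and part (2) to Mihalik and Tschantz. Each proof below takes one paragraph. Our main result is the following.

\begin{theorem}\label{false}
There is a finite aspherical 2-complex $P$ whose universal covering is an increasing union of finite simply connected sub-complexes, and whose fundamental group is not tame 1-combable.
\end{theorem}

\noindent
The group $\pi_1(P)$ is wgsc and qsf, so we obtain:

\begin{corollary}
Tame 1-combability is strictly stronger than the wgsc and qsf conditions for finitely presented groups.
\end{corollary}

\noindent
The faulty step behind \cite[Theorem 1.1]{FO} is a statement quoted there from \cite{FG}; we identify it in section \ref{gap}. Theorem \ref{false} also confirms the conjecture of Tschantz, recorded in \cite{BH}, that some finitely presented group is not tame 1-combable. The question is listed as open in \cite{Gi}, and we know of no earlier example. Po\'enaru has announced that all finitely presented groups are qsf \cite{Po2}. We neither use nor contradict that statement.

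\vspace{0.2cm}\noindent
The construction rests on the Morse theory of Bestvina and Brady \cite{BB}, from which we take the shadows and Lemma \ref{morse}. Algebraically, shadows correspond to the relators $e_1^n\cdots e_l^n$ of Dicks and Leary \cite{DL}. Imposing such relators along the polygons of a 2-complex is an idea found also in \cite{BL}. Here each polygon is given its own right-angled Artin group, and these groups are assembled in a tree of spaces as in \cite{SW}.

\section{Preliminaries}

\subsection{The wgsc and qsf properties}
Polyhedra are locally finite, and simply connected spaces are connected.

\begin{definition}
A simply connected polyhedron $X$ is {\em wgsc} if each of its compact subsets lies in a compact simply connected sub-polyhedron. It is {\em qsf} if, for each compact sub-polyhedron $C$, there are a compact simply connected polyhedron $K$ and a PL map $f:K\to X$ restricting to a PL homeomorphism $f^{-1}(C)\to C$. A group is wgsc (respectively qsf) if it is the fundamental group of some compact polyhedron whose universal covering has that property.
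\end{definition}

\subsection{Tame combings and the Tucker property}

\begin{definition}
A {\em 1-combing} of a 2-complex $X$ is a homotopy $\Psi:X^1\times[0,1]\to X$ from a constant map to the inclusion which moves vertices along edge-paths. It is {\em tame} if for each compact $C$ there is a compact $D$ with this property: for every vertex or edge $e$, the set $\Psi^{-1}(C)\cap(e\times[0,1])$ lies in one path component of $\Psi^{-1}(D)\cap(e\times[0,1])$. A group is {\em tame 1-combable} if the universal covering of a finite 2-complex with this fundamental group has a tame 1-combing.
\end{definition}

\begin{definition}
A complex $X$ is {\em Tucker} if, for each finite sub-complex $C$, all components of $X-C$ have finitely generated fundamental groups.
\end{definition}

\noindent
We use combings only through the following published criterion.

\begin{proposition}[\cite{MT}]\label{MT}
Let $P$ be any finite connected complex. Then $\pi_1(P)$ is tame 1-combable if and only if the universal covering $\widetilde P$ is Tucker.
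\end{proposition}

\begin{remark}
These are the definitions of \cite[section 2]{FO}. In section 3.1 of that paper, almost-equivalence is phrased with Cayley complexes instead of compact polyhedra. Theorem \ref{false} refutes this version too, since for groups neither the qsf property \cite{BM} nor tame 1-combability depends on the complex chosen. We do not claim that every qsf group has a 2-dimensional wgsc Cayley complex.
\end{remark}

\subsection{Right-angled Artin groups}
Let $\Lambda$ be a finite simplicial graph. Its {\em right-angled Artin group} $A$ is generated by the vertices of $\Lambda$, with adjacent vertices commuting. It is torsion-free. A word is {\em reduced} if it is a shortest word for the element $g$ it represents; its length is then denoted $|g|$.

We recall the solution of the word problem (see \cite{Ch,Se}). A word is reduced unless it has a sub-word $xux^{-1}$ in which the letter $x$ commutes with all letters of $u$. Two reduced words for the same element differ by exchanges of adjacent commuting letters.

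Call a vertex $c$ an {\em initial} (respectively {\em final}) {\em letter} of $g$ if some reduced word for $g$ begins (respectively ends) with $c^{\pm1}$. We shall need these standard consequences:
\begin{enumerate}
\item[(R1)] Distinct initial letters of an element are adjacent in $\Lambda$. The same holds for final letters.
\item[(R2)] Let $u$ be a reduced word and $x$ a letter. Either $ux$ is reduced, or a reduced word for it is obtained by deleting from $u$ a letter $x^{-1}$ which commutes with all subsequent letters.
\item[(R3)] The subgroup $A_S$ generated by a set $S$ of vertices is the right-angled Artin group of the full subgraph on $S$, and reduced words for its elements involve only $S$. Each coset $gA_S$ has an element $g_0$ with $|g_0u|=|g_0|+|u|$ for all $u\in A_S$.
\end{enumerate}

\section{Proof of Theorem \ref{true}}

\subsection{Comparison of the qsf and wgsc conditions}
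A wgsc polyhedron is qsf: take $f$ to be an inclusion. For the converse we stabilize by a cube, a device going back to \cite{Po1}. This replaces the general position argument inside a manifold used in \cite{FO}.

\begin{proposition}
If $X$ is a qsf polyhedron of dimension at most $d$, where $d\geq2$, then $X\times[0,1]^{2d+1}$ is wgsc.
\end{proposition}

\begin{proof}
Put $J=[0,1]^{2d+1}$. Any compact subset of $X\times J$ lies in $C\times J$ for some compact sub-polyhedron $C$. Take $f:K\to X$ as in the definition, and triangulate $K$ with $f^{-1}(C)$ as a sub-complex. The $d$-skeleton of $K$ is simply connected and contains $f^{-1}(C)$, so we may assume $\dim K\leq d$. Placing the vertices in general position gives a PL embedding $j:K\to J$. The image $K'$ of the embedding $(f,j):K\to X\times J$ meets $C\times J$ in the graph of a map $C\to J$. Since $J$ is convex, $K'\cup(C\times J)$ deformation retracts onto $K'\cong K$. It is therefore a compact simply connected sub-polyhedron containing $C\times J$.
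\end{proof}

\noindent
If $X=\widetilde P$, then $X\times J$ is the universal covering of $P\times J$. This proves part (1).

\subsection{The Tucker and qsf conditions}
Part (2) follows from Proposition \ref{MT} and the next statement.

\begin{proposition}
A simply connected Tucker simplicial complex $X$ is qsf.
\end{proposition}

\begin{proof}
It is enough to treat a finite sub-complex $C$. Let $N$ be a regular neighborhood of $C$, and let $B$ be the closure of $X-N$. Then $B$ is a deformation retract of $X-C$. It has finitely many components, each with finitely generated fundamental group. Choose a compact sub-polyhedron $B_0\subset B$ containing $N\cap B$, such that the inclusion is bijective on components and surjective on their fundamental groups. Kill the kernels by attaching 2-cells to $B_0$, and map these cells into $B$. By van Kampen's theorem, the union of $N\cup B_0$ with the new cells has the same fundamental group as $N\cup B=X$, namely the trivial group. Since $\pi_1(N\cup B_0)$ is finitely generated, finitely many of the cells suffice to kill it. Their union with $N\cup B_0$ is the required $K$, because the new cells are mapped away from $C$.
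\end{proof}

\subsection{The remaining implication}\label{gap}
To pass from qsf to Tucker, the argument of \cite[section 3]{FO} uses the claim that a wgsc open manifold of dimension $n\geq5$ has a proper handle decomposition without 1-handles. The proof of this claim in \cite[section 2.3]{FG} takes nested compact simply connected submanifolds $M_j\subset M_{j+1}$, and asserts that the pair $(\overline{M_{j+1}-M_j},\partial M_j)$ is 1-connected.

This need not hold. Let $M_{j+1}$ be a ball, and let $M_j\cong S^{n-2}\times D^2$ be a neighborhood of a knotted sphere with non-cyclic group. Then $\pi_1(\partial M_j)=\Z$ normally generates the knot group, but does not generate it.

\begin{remark}\label{model}
Repeating this phenomenon gives a wgsc space which is not Tucker, in the spirit of the wild 3-manifolds studied in \cite{Tu}. For each $n\geq1$, attach to $\R^2$ a copy of the presentation complex of $\langle x,y\mid xyx^{-1}=y^2\rangle$, gluing the loop $x$ to the circle of radius $n$. The disk of radius $n$ together with the first $n$ copies is simply connected. However, the fundamental group of the complement of the origin is the amalgam of all the copies along $\langle x\rangle$, which is not finitely generated. The rest of the paper reproduces this picture inside the universal covering of a finite complex.
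\end{remark}

\section{A wgsc amalgam of a Bestvina--Brady group}

\subsection{Plan of the proof of Theorem \ref{false}}
We start with a finite contractible complex $L$ whose fundamental group maps onto the symmetric group $S_3$ once one 2-cell is removed. We then build a cocompact complex $X$ containing copies of $L$ at all scales. Contractibility of $L$ makes $X$ wgsc. In section 5 we remove two triangles from $X$. This punctures infinitely many copies of $L$ at once, and each of them contributes its own element of order three to a quotient of the fundamental group.

\subsection{The complex $L$}
A {\em labeling} of a graph by a group assigns an element to each oriented edge, with reversed edges receiving inverse elements. The label of an edge-path is the product of the labels along it. Thus a labeling defines a homomorphism on the fundamental group.

\begin{lemma}\label{L}
There exist a finite contractible square complex $L$ whose 1-skeleton $\Lambda$ is a bipartite simplicial graph, a square $\sigma_0$ of $L$, a vertex $a$ of $\sigma_0$, and a labeling $\beta$ of $\Lambda$ by $S_3$ such that:
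\begin{enumerate}
\item all edges at $a$ have label $1$;
\item $\beta(\partial\sigma)=1$ for every square $\sigma\neq\sigma_0$;
\item three sides of $\sigma_0$ have label $1$, and the label of the fourth is a transposition $\tau$;
\item $\beta:\pi_1(\Lambda,a)\to S_3$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
The presentation complex of $\langle x,y\mid x,\ xyx^{-1}y^{-2}\rangle$ is simply connected and has Euler characteristic $1$, so it is contractible. Triangulate it, and cut each triangle into three squares by joining its barycenter to the midpoints of its sides. This is $L$. Its vertices correspond to simplices, and the parity of the dimension shows that $\Lambda$ is bipartite.

Let $\sigma_0$ be a square in the 2-cell of the relator $x$. Removing its interior leaves a space with fundamental group $\langle x,y\mid xyx^{-1}=y^2\rangle$, in which $\partial\sigma_0$ is conjugate to $x^{\pm1}$. Map this group onto $S_3$, sending $x$ to a transposition and $y$ to a 3-cycle.

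Fix a vertex $a$ of $\sigma_0$. The edges at $a$, together with one more side of $\sigma_0$, form a tree. Extend it to a spanning tree of $\Lambda$, and let $\beta$ be the labeling which is trivial on this spanning tree and induces the homomorphism just chosen.
\end{proof}

\noindent
From now on $\sigma$ denotes a square of $L$. As $\Lambda$ has no triangles, each $\partial\sigma$ is a full 4-cycle. For the same reason, the full subgraph $\st(e)$ spanned by a vertex $e$ and its neighbors is a tree, all of whose edges contain $e$.

\subsection{Heights and shadows}
Let $A$ be the right-angled Artin group of $\Lambda$. Let $h:A\to\Z$ be the {\em height} homomorphism, which sends every generator to $1$, and put $H=\ker h$.

Define a simplicial 2-complex $Y$ with vertex set $A$. Its triangles are
\[
\{g,gc,gd\}\quad\text{and}\quad\{g,gc^{-1},gd^{-1}\},
\]
for $g\in A$ and $cd$ an edge of $\Lambda$. Thus $Y$ is the usual square complex of $A$, with each square $\{g,gc,gd,gcd\}$ cut along the diagonal $\{gc,gd\}$. These diagonals are called {\em horizontal} edges, and the other edges {\em vertical}. A horizontal edge lies in exactly two triangles, one above it and one below it.

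Let $\Gamma$ be the full sub-complex spanned by $H$. It is a graph. The vertices of a square $\sigma$ of $L$ generate a subgroup $A_\sigma\cong F_2\times F_2$. The full sub-complex $Y_\sigma$ spanned by $A_\sigma$ is a subdivided product of two trees. We put
\[
H_\sigma=H\cap A_\sigma,\qquad \Gamma_\sigma=\Gamma\cap Y_\sigma .
\]
Since $A=HA_\sigma$, the union $AY_\sigma$ of all translates of $Y_\sigma$ is the disjoint union of the $gY_\sigma$, for $g\in H/H_\sigma$. It contains every vertex of $Y$.

\vspace{0.2cm}\noindent
Let $w\in A-H$ and write $h(w)=\varepsilon n$, with $\varepsilon=\pm1$ and $n\geq1$. For an edge $cd$ of $\Lambda$, the vertices
\[
wc^{-\varepsilon i}d^{-\varepsilon j},\qquad i,j\geq0,\quad i+j\leq n,
\]
span a flat triangular region with apex $w$ and base in $\Gamma$. We call it a {\em sector} of $w$. The {\em shadow} $s_w:\Lambda\to\Gamma$ sends each vertex $c$ to $wc^{-h(w)}$, and each edge to the base of the corresponding sector.

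A set $V\subset A$ is {\em saturated} if, for each $w\in V-H$ and each generator $c$, it contains the one of $wc$ and $wc^{-1}$ whose height is closer to $0$.

\begin{lemma}\label{morse}
Let $W$ be the full sub-complex of $Y$ spanned by a saturated set $V$.
\begin{enumerate}
\item Up to homotopy equivalence relative to $W\cap\Gamma$, the complex $W$ is obtained from this graph by attaching a cone over $\Lambda$ along $s_w$, for each $w\in V-H$.
\item Up to homotopy equivalence relative to $W\cap AY_\sigma\cap\Gamma$, the complex $W\cap AY_\sigma$ is obtained from this graph by attaching a disk along $s_w(\partial\sigma)$, for each $w\in V-H$.
\end{enumerate}
\end{lemma}

\begin{proof}
By saturation, $W$ contains all sectors of its vertices. Let $W(n)$ be the part of $W$ where $|h|\leq n$. For $n\geq1$, each horizontal edge of $W$ at height $\pm n$ lies in exactly one triangle of $W(n)$. Collapse these triangles. What remains is $W(n-1)$ together with, for each $w\in V$ of height $\pm n$, the cone from $w$ over a copy of $\Lambda$ at height $\pm(n-1)$. The sectors of $w$ provide a homotopy in $W(n-1)$ from this copy to $s_w$. Induction on $n$ and passage to the union give (1). The same proof, using only the letters of $\sigma$, gives (2).
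\end{proof}

\noindent
Take $V=A$ in (2) and recall that $Y_\sigma$ is contractible. We obtain:

\begin{lemma}\label{normal}
For $g\in H$ the graph $g\Gamma_\sigma$ is connected. Its fundamental group is normally generated by the loops $s_w(\partial\sigma)$, with $w\in gA_\sigma-H$.
\end{lemma}

\noindent
For $R\geq0$, let $W_R$ be the full sub-complex of $Y$ spanned by the finite set
\[
V_R=\{g\in A\,;\ |g|+|h(g)|\leq R\}.
\]

\begin{lemma}\label{ball}
The set $V_R$ is saturated and $W_R$ is contractible. Each intersection $W_R\cap gY_\sigma$ is connected or empty.
\end{lemma}

\begin{proof}
Multiplication by a letter changes each of $|g|$ and $|h(g)|$ by one. Hence $V_R$ is saturated, and it is also closed under deleting the last letter of a reduced word. By (R3), such deletions join every vertex of $W_R\cap gY_\sigma$ to the shortest element of $gA_\sigma$, within this intersection. This proves the last claim.

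By (R3) again, the vertices of a square of $Y$ have lengths $k,k+1,k+1,k+2$, and the shorter ones arise from the longest by such deletions. So if $W_R$ contains the diagonal of a square but not the whole square, then it contains exactly one of the two triangles. Collapse these triangles from their diagonals. We are left with the union of the vertical edges and squares whose vertices all lie in $V_R$.

Let $g\neq1$ be a vertex of maximal length in this square complex. The edges at $g$ correspond to its final letters, so by (R1) there are one or two of them. If there are two, they span the only square at $g$. In both cases a collapse removes $g$. The remaining vertex set is still closed under deletions, so we can continue until only the vertex $1$ is left.
\end{proof}

\noindent
In particular $\Gamma$ is connected, by Lemma \ref{morse}(1).

\subsection{The group and its complex}
Consider the finite tree of groups with a central vertex carrying $H$ and one leaf for each square $\sigma$ of $L$. This leaf carries a separate copy of $A_\sigma$, and is joined to the center by an edge carrying $H_\sigma$. Let $G$ be the fundamental group of this tree of groups, and $T$ its Bass--Serre tree.

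Form a 2-complex $X$ from the disjoint union of the spaces
\[
G\times_H\Gamma,\qquad G\times_{H_\sigma}(\Gamma_\sigma\times[0,1]),\qquad G\times_{A_\sigma}Y_\sigma ,
\]
by gluing the two ends of the cylinders via the inclusions $\Gamma_\sigma\subset\Gamma$ and $\Gamma_\sigma\subset Y_\sigma$. The groups $H$, $H_\sigma$ and $A_\sigma$ act freely, with finite quotients, on $\Gamma$, $\Gamma_\sigma$ and $Y_\sigma$ respectively. Hence $G$ acts freely on $X$, and $P=X/G$ is a finite 2-complex.

There is a natural projection $X\to T$. The preimage of an open edge is a copy of some $\Gamma_\sigma\times(0,1)$. The preimage of a vertex is a copy of $\Gamma$ or of some $Y_\sigma$. We call the copies of the $Y_\sigma$ {\em pieces}, and identify $\Gamma$ with the preimage of the vertex $H$.

\begin{proposition}\label{wgsc}
The complex $X$ is contractible, and each of its finite sub-complexes lies in a finite simply connected sub-complex.
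\end{proposition}

\begin{proof}
Let $Z$ be the preimage of the closed star of the vertex $H$ of $T$. It consists of $\Gamma$ and, for each $\sigma$, a separate copy of $AY_\sigma$ joined to $\Gamma$ by the cylinder $(AY_\sigma\cap\Gamma)\times[0,1]$. Replace each of these complexes by its intersection with $W_R$. This defines finite sub-complexes $Z_R$ which exhaust $Z$.

By Lemma \ref{morse}(2), $Z_R$ is homotopy equivalent to $W_R\cap\Gamma$ with a disk attached along $s_w(\partial\sigma)$, for all $\sigma$ and all $w\in V_R-H$. For fixed $w$, attaching these disks amounts to attaching a copy of $L$ along $s_w:\Lambda\to\Gamma$. Since $L$ is contractible, it is homotopy equivalent relative to $\Lambda$ to the cone over $\Lambda$. Lemma \ref{morse}(1) now gives $Z_R\simeq W_R$. By Lemma \ref{ball}, $Z_R$ is contractible and meets each piece in a connected or empty set. In particular $Z$ is contractible.

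The translates of $Z$ cover $X$. Since $T$ is a countable tree, we can list them as $Z^1,Z^2,\dots$ so that, with $X_m=Z^1\cup\dots\cup Z^m$, the intersection $\Pi_m=X_{m-1}\cap Z^m$ is a single piece for each $m\geq2$. Pieces are contractible. Hence so are all the $X_m$, and so is $X$.

We now show by induction that each finite sub-complex $C$ of $X_m$ lies in a finite simply connected sub-complex of $X_m$ meeting every piece in a connected or empty set. For $m=1$ a translate of some $Z_R$ will do. For $m\geq2$, choose such a sub-complex $K'\subset X_{m-1}$ containing $C\cap X_{m-1}$ and a vertex of $\Pi_m$. Then choose a translate $K''\subset Z^m$ of some $Z_R$ containing $C\cap Z^m$ and $K'\cap\Pi_m$. The intersection $K'\cap K''=K'\cap\Pi_m$ is non-empty and connected, so $K'\cup K''$ is simply connected. This union meets each piece of $Z^m$ as $K''$ does, and every other piece as $K'$ does. This completes the induction.
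\end{proof}

\noindent
Thus $P$ is aspherical, $\pi_1(P)=G$, and $\widetilde P=X$ is wgsc.

\begin{remark}
Collapsing the cylinders of $P$ gives an explicit presentation of $G$. Orient the edges of $\Lambda$. There is a generator $x_{cd}$ for each edge $cd$, and a generator $c_\sigma$ for each vertex $c$ of each square $\sigma$. The relations are $c_\sigma x_{cd}=d_\sigma=x_{cd}c_\sigma$, for each side $cd$ of each $\sigma$.
\end{remark}

\section{Proof of Theorem \ref{false}}

Set
\[
Q=\Bigl(\bigoplus_{n\geq1}\Z/3\Bigr)\rtimes\langle\tau\rangle ,
\]
where the involution $\tau$ acts by inversion. This group is infinite and locally finite, so it is not finitely generated. We shall map onto $Q$ the fundamental group of the complement of two points in $X$.

The $n$-th summand and $\tau$ generate a copy of $S_3$. Let $\beta_n$ be the labeling $\beta$ of Lemma \ref{L} with values in this copy, the transposition $\tau$ being identified with $\tau\in Q$.

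\subsection{Initial letters}

\begin{lemma}\label{initial}
\begin{enumerate}
\item For each $w\in A$, there is at most one integer $n$ such that $a$ is not an initial letter of $a^{-n}w$.
\item Let $e$ be an initial letter of $u\in A$, let $cd$ be an edge of $\Lambda$, and let $i,j\in\Z$. Then all initial letters of $uc^id^j$ lie in $\st(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $a$ is not an initial letter of $u$, then $a^k$ followed by a reduced word for $u$ is reduced. So $a$ is an initial letter of $a^ku$ for all $k\neq0$.

(2) Start with a reduced word for $u$ beginning with $e^{\pm1}$, and multiply by the letters of $c^id^j$ one at a time, using (R2). If the first letter is never deleted, then $e$ is an initial letter of $uc^id^j$, and (R1) applies. If it is deleted, then $e\in\{c,d\}$, and at that moment all letters of the word lie in $\st(e)$. So do $c$ and $d$. Hence $uc^id^j\in A_{\st(e)}$, and (R3) applies.
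\end{proof}

\noindent
For each $u\neq1$ choose an initial letter $\iota(u)$, taking $\iota(u)=a$ whenever possible. For $n\geq1$ and $g\in H$ put
\[
r_n(g)=\iota(a^{-n}g).
\]
This is defined because $a^{-n}g$ has non-zero height. Adjacent vertices of $\Gamma$ differ by some $c^{-1}d$, with $cd$ an edge of $\Lambda$. By Lemma \ref{initial}(2), their images are equal or adjacent. Thus $r_n$ is a simplicial map $\Gamma\to\Lambda$. It has the following properties.
\begin{enumerate}
\item[(a)] If $w\in A-H$ and $w\neq a^n$, then $r_ns_w(\Lambda)$ lies in the tree $\st(\iota(a^{-n}w))$. This is Lemma \ref{initial}(2) with $u=a^{-n}w$.
\item[(b)] The map $r_ns_{a^n}$ fixes each vertex of $\Lambda$ and sends each edge into itself. Indeed, the initial letters of $c^{-i}d^{-j}$ are among the letters occurring in it.
\item[(c)] We have $r_n(\Gamma_{\sigma_0})\subset\partial\sigma_0$, because $a\in A_{\sigma_0}$.
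\end{enumerate}

\subsection{A labeling of $\Gamma$}
For an oriented edge $\eta$ of $\Gamma$ define
\[
\omega(\eta)=\prod_{n\geq1}\beta_n(r_n\eta),
\]
where a factor is $1$ if $r_n$ collapses $\eta$. By Lemma \ref{initial}(1), the origin of $\eta$ is sent to $a$ by all the maps $r_n$ with at most one exception. Edges at $a$ have label $1$, so at most one factor is non-trivial. Therefore $\omega$ is a well-defined labeling of $\Gamma$ by $Q$.

\begin{lemma}\label{omega}
For $w\in A-H$ and a closed edge-path $\gamma$ in $\Lambda$, we have
\[
\omega(s_w\gamma)=
\begin{cases}
\beta_n(\gamma)&\text{if $w=a^n$ with $n\geq1$,}\\
1&\text{otherwise.}
\end{cases}
\]
The homomorphism $\omega:\pi_1(\Gamma,1)\to Q$ is onto. All edges of $\Gamma_{\sigma_0}$ have labels in $\langle\tau\rangle$.
\end{lemma}

\begin{proof}
By Lemma \ref{initial}(1), we can choose $n\geq1$ such that $a$ is an initial letter of $a^{-m}w$ for all $m\geq1$ other than $n$. If $w$ is a positive power of $a$, this forces $w=a^n$. For $m\neq n$, property (a) gives $r_ms_w(\Lambda)\subset\st(a)$, where all labels are trivial. Thus $\omega$ agrees with $\beta_n\circ r_n$ on every edge of $s_w(\Lambda)$. If $w\neq a^n$, the loop $r_ns_w\gamma$ lies in a tree by (a), so its label is $1$. If $w=a^n$, its label is $\beta_n(\gamma)$ by (b).

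Since $s_{a^n}(a)=1$, Lemma \ref{L}(4) shows that the image of $\pi_1(\Gamma,1)$ contains the $n$-th copy of $S_3$, for every $n$. These copies generate $Q$. The last claim follows from (c) and Lemma \ref{L}(3).
\end{proof}

\subsection{Removing two triangles}
Let $b$ be a neighbor of $a$ in $\partial\sigma_0$. In the piece $Y_{\sigma_0}$ attached to $\Gamma$ along $\Gamma_{\sigma_0}$, consider the triangles
\[
\Delta=\{a,\,1,\,ab^{-1}\},\qquad \Delta'=\{ab,\,b,\,a\}.
\]
Let $X^\circ$ be $X$ with their interiors removed.

As $X$ is a contractible 2-complex, each closed edge-path $\gamma$ in $X$ bounds a unique 2-chain with coefficients in $\Z/2$. Put $\theta(\gamma)=\tau$ if this chain contains exactly one of $\Delta$ and $\Delta'$, and $\theta(\gamma)=1$ otherwise. This defines a homomorphism $\theta:\pi_1(X^\circ,1)\to\langle\tau\rangle$.

\begin{lemma}\label{agree}
The homomorphisms $\theta$ and $\omega$ agree on $\pi_1(\Gamma_{\sigma_0},1)$.
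\end{lemma}

\begin{proof}
On this group both take values in the abelian group $\langle\tau\rangle$. By Lemma \ref{normal}, it suffices to compare them on the loops $s_w(\partial\sigma_0)$, for $w\in A_{\sigma_0}-H$. By Lemmas \ref{omega} and \ref{L}(3), $\omega$ takes the value $\tau$ exactly when $w=a^n$ with $n\geq1$.

The chain bounded by $s_w(\partial\sigma_0)$ consists of cells of a cylinder and of the four sectors of $w$ in the piece $Y_{\sigma_0}$. Only the sector of the edge $ab$ can contain $\Delta$ or $\Delta'$, and only if $h(w)>0$. The top vertices of these triangles are $a$ and $ab$. So the sector contains $\Delta$ exactly when $w=a^{1+i}b^{j}$ with $i,j\geq0$, and contains $\Delta'$ exactly when $w=a^{1+i}b^{1+j}$ with $i,j\geq0$. It contains just one of them precisely when $w=a^n$ with $n\geq1$.
\end{proof}

\subsection{End of the proof of Theorem \ref{false}}
Remove the vertex $H$ from $T$. We call the closure in $X^\circ$ of the preimage of a remaining component a {\em branch}. Branches are indexed by the pairs $(\sigma,gH_\sigma)$ with $g\in H$. Such a branch meets $\Gamma$ in the connected graph $g\Gamma_\sigma$, and distinct branches are disjoint outside $\Gamma$. We attach them to $\Gamma$ one at a time, and extend $\omega$ by van Kampen's theorem.

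On the branch indexed by $(\sigma_0,H_{\sigma_0})$ we use the restriction of $\theta$. This is permitted by Lemma \ref{agree}.

Consider any other branch. If $\sigma\neq\sigma_0$, then $\beta_n(\partial\sigma)=1$ for all $n$. If $\sigma=\sigma_0$, then $gA_{\sigma_0}\neq A_{\sigma_0}$, so this coset contains no power of $a$. In both cases Lemma \ref{omega} gives $\omega(s_w(\partial\sigma))=1$ for all $w\in gA_\sigma-H$. By Lemma \ref{normal}, $\omega$ is trivial on all loops of $g\Gamma_\sigma$. We therefore use the trivial homomorphism on this branch.

Passing to the union, we obtain a homomorphism $\pi_1(X^\circ,1)\to Q$ extending $\omega$. It is onto by Lemma \ref{omega}. Hence $\pi_1(X^\circ)$ is not finitely generated.

Subdivide $P$ so that the barycenters of $\Delta$ and $\Delta'$ become vertices of $X$. These two vertices form a finite sub-complex, whose complement deformation retracts onto $X^\circ$. Thus $X$ is not Tucker, and by Proposition \ref{MT} the group $G$ is not tame 1-combable. Together with Proposition \ref{wgsc}, this proves Theorem \ref{false}. \qed

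\begin{remark}
The claim from \cite{FG} discussed in section \ref{gap} is false even for universal coverings. Let $M$ be a closed 5-manifold with fundamental group $G$. Then $\widetilde M$ is qsf by \cite{BM}, hence wgsc by \cite[section 3.1]{FO}. A proper handle decomposition without 1-handles would make it Tucker by \cite[section 3.2]{FO}, which Proposition \ref{MT} excludes.
\end{remark}

\begin{remark}
The quasi-isometry invariance of the qsf property is deduced in \cite{FO} from the implication disproved here. Our example does not contradict that invariance, but it calls for a different proof.
\end{remark}

\end{document}
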